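% Claude. Autonomous unpublished manuscript
\input amstex\documentstyle{amsppt}
\pagewidth{12.5cm}\pageheight{19cm}\magnification\magstep1
\topmatter
\title The entries of the triangular Fourier matrix\endtitle
\endtopmatter
\document

\define\ZZ{\bold Z}
\define\NN{\bold N}
\define\FF{\bold F}
\define\ii{\bold i}
\define\cf{\Cal F}
\define\cb{\Cal B}
\define\ch{\Cal H}
\define\al{\alpha}
\define\ga{\gamma}
\define\la{\lambda}
\define\sg{\sigma}
\define\ep{\epsilon}
\define\nl{\newline}

\head Introduction\endhead
\subhead 0.1\endsubhead
Let $d\ge0$, $D=2d$, $N=D+1$. The subsets of $\ZZ/N$ of even cardinality form an $\FF_2$-vector space $V$ of dimension $D$, with the nondegenerate symplectic form $(X,Y)=|X\cap Y|\bmod2$. Write $[V]$ for the space of complex functions on $V$ and $\psi_E$ for the characteristic function of $E\subset V$. The Fourier transform is
$$\Phi(f)(X)=2^{-d}\sum_{Y\in V}(-1)^{(X,Y)}f(Y).$$
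To the circular basis $e_i=\{i,i+1\}$, Lusztig \cite{L19}, \cite{L20} attached a family $\cf(V)$ of isotropic subspaces (see 1.1) such that the $\psi_E$, $E\in\cf(V)$, form a $\ZZ$-basis of the integer valued functions. Write
$$\Phi(\psi_E)=\sum_{E_1\in\cf(V)}c_{E,E_1}\psi_{E_1}.$$
The main theorem of \cite{L20} states that this matrix is triangular. Its diagonal entries are $\delta(d-\dim E)$, where $\delta(n)=(-1)^{n(n+1)/2}$. Lusztig later computed the other entries for $D\le8$ and conjectured that, for all $D$, every nonzero entry is $\pm2^{-t}$ with $t\in[0,d]$; see \cite{L24, 3.4} and \cite{L23a, 4.4}.

We give a formula for every entry and we disprove this conjecture. In 2.1 we attach to $E\in\cf(V)$ and $X\in V$ an explicit sign $\ep(E,X)$ and an integer $P(E,X)\ge0$ which counts labellings of a forest.

\proclaim{Theorem 0.2} Let $E,E_1\in\cf(V)$.

(a) The matrices $(\psi_E(X))$ and $(\ep(E,X)P(E,X))$ are inverse to each other, after transposing one of them. We have
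$$c_{E,E_1}=2^{\dim E-d}\sum_{X\in E^\perp}\ep(E_1,X)P(E_1,X),$$
and this is $0$ unless $E\subset E_1$.

(b) The number $2^{\dim E_1-\dim E}c_{E,E_1}$ is an integer.

(c) For $k\in[0,d]$ let $E^{(k)}\in\cf(V)$ be spanned by the pairs $\{j,N+1-j\}$, $j\in[1,k]$. If $d$ is even and $k$ is odd, then $c_{0,E^{(k)}}=0$. In all other cases
$$c_{0,E^{(k)}}=\delta(d-k)\,2^{-k}\binom{\lfloor d/2\rfloor}{\lfloor k/2\rfloor}.$$

(d) For every $D\ge10$ some entry equals $-3/16$. Hence the conjecture in 0.1 holds if and only if $D\le8$.

(e) If $C(d)$ is the largest absolute value of an entry, then $\log C(d)=d\log d+O(d)$ as $d\to\infty$.
\endproclaim

For example, when $D=10$ we have $c_{0,E_1}=-3/16$ for the subspace $E_1$ spanned by $e_2$, $e_5$, $e_4+e_5+e_6$ and $e_1+e_2+\dots+e_7$. By (c) with $k=2$, every positive integer occurs as $4|c_{E,E_1}|$ for some $D$. By (c) with $k=d$, the power of $2$ in (b) cannot be lowered. The lower bound in (e) comes from entries which are, up to sign, $2^{-d}$ times the tangent numbers $1,2,16,272,\dots$.

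\subhead 0.3\endsubhead
For split even orthogonal groups, \cite{L19} contains two versions of the new basis. The one adopted in Lusztig's later work is the second, which is not covered by \cite{L20}. It is a basis of the functions on a symplectic $\FF_2$-space $\bar V$ of dimension $2d-2$, and it consists of the characteristic functions $\tilde\psi_B$ of isotropic subspaces $\bar E_B$, $B\in\cb$ (see 4.1). In \cite{L23, 5.2} it is suggested, and checked for $d\le3$, that the Fourier transform $\bar\Phi$ of $\bar V$ is triangular in this basis as well. We prove this for all $d$.

\proclaim{Theorem 0.4} Let $d\ge1$. For $B\in\cb$ set $\ell(B)=\lfloor(d-\dim\bar E_B)/2\rfloor$. Then $\bar\Phi(\tilde\psi_B)-(-1)^{\ell(B)}\tilde\psi_B$ is a linear combination of the $\tilde\psi_{B'}$ with $\ell(B')<\ell(B)$. In particular the matrix of $\bar\Phi$ is triangular.
\endproclaim

\subhead 0.5\endsubhead
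In \S1 we recall $\cf(V)$ and describe $\Phi$ as a multiplication operator. Theorem 0.2 is proved in \S2 and \S3, and Theorem 0.4 in \S4. In \S5 we observe that over a field of odd order no basis of real valued functions makes the Fourier transform triangular.

The description of $\cf(V)$ by arcs and the bijection between $\cf(V)$ and $V$ are due to Lusztig \cite{L19}, \cite{L23a}. So is the reduction of all entries to the row $E=0$, see \cite{L24, 3.4}. The labellings in 2.1 are adapted from those by which Lascoux and Sch\"utzenberger \cite{LS} computed the Kazhdan--Lusztig polynomials of Grassmannians. For arcs on a line, such labellings are known to invert the incidence matrix between arc diagrams and their orientations, see \cite{BS}, \cite{SZ}. Our 2.2 carries that result and its recursion over to a circle with an odd number of points.

The formula in 0.2(a) involves cancellation. We do not obtain a simple rule for the sign of an entry, which is asked for in \cite{L24, 3.6}.

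\subhead 0.6\endsubhead
{\it Notation.} We write $\NN=\{0,1,2,\dots\}$, $\ii=\sqrt{-1}$, and $[a,b]$ for the set of integers from $a$ to $b$. The indicator function of a set $X$ is $1_X$. For a finite set $T$, $V_T$ is the $\FF_2$-space of even subsets of $T$. A {\it matching} in $T$ is a set $\mu$ of disjoint two element subsets of $T$. Its span in $V_T$ is $E_\mu$, and $\psi_\mu=\psi_{E_\mu}$.

\head 1. Diagrams and heights\endhead
\subhead 1.1\endsubhead
The elements of $\ZZ/N$ are called points, and {\it edge} $i$ joins the points $i$ and $i+1$. An {\it arc} is a sequence $\al=(a,a+1,\dots,b)$ of consecutive points whose length is even and lies in $[2,N-1]$. Its {\it ends} are the {\it opener} $a$ and the {\it closer} $b$. Its edges are $a,\dots,b-1$, the first being $a$. Since $N$ is odd, any two points are the ends of exactly one arc.

A {\it diagram} is a set $M$ of arcs such that

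(i) of two distinct arcs of $M$, either one lies in the interior of the other or they are disjoint;

(ii) every point lying on an arc of $M$ is an end of some arc of $M$.
\nl
The points lying on no arc are called {\it free}. An arc of length $2$ is a {\it leaf}, and we identify it with its edge. Every arc of $M$ contains a leaf of $M$. We also regard $M$ as a matching, so that $E_M$ and $\psi_M$ are defined. These notions make sense for any cyclically ordered set of odd cardinality.

By \cite{L23a, 2.2, 2.8}, $M\mapsto E_M$ is a bijection from the diagrams onto $\cf(V)$. (Removing a leaf together with its two points is the inductive step in the definition \cite{L20, 1.2(iii)}.) We have $\dim E_M=|M|$, and $E_M\subset E_{M_1}$ if and only if $M\subset M_1$. From now on we index by diagrams.

\subhead 1.2\endsubhead
Let $\ch$ be the set of functions $h:\ZZ/N\to\NN$ such that, for each $i$, either $|h(i)-h(i-1)|=1$ or $h(i)=h(i-1)=0$. Let $h_M(i)$ be the number of arcs of $M$ having $i$ as an edge. Then $h_M$ steps up at the openers, steps down at the closers and stays at $0$ at the free points. As $N$ is odd, any $h\in\ch$ has a step from $0$ to $0$. Cutting the circle there and pairing the up and down steps like brackets, we see that

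(a) {\it $M\mapsto h_M$ is a bijection from the diagrams onto $\ch$.}
\nl
In particular $h\le d$ for all $h\in\ch$. We show:

(b) {\it For $k\in[0,d]$, each $k$-element set $O\subset\ZZ/N$ is the set of openers of exactly one diagram $M$. Setting $w_j=1$ for $j\in O$ and $w_j=-1$ for $j\notin O$, we have}
$$h_M(i)=\max_{0\le r<N}(w_{i-r+1}+\dots+w_i).$$
Indeed, a function $h:\ZZ/N\to\NN$ lies in $\ch$ and steps up exactly at $O$ if and only if $h(i)=\max(h(i-1)+w_i,0)$ for all $i$. The sum of $w$ over a period is negative. Hence, by iteration, this recursion has exactly one periodic solution, namely the one displayed. This proves (b). In particular there are $\binom Nk$ diagrams with $k$ arcs.

\subhead 1.3\endsubhead
For $X\in V$ there is a unique $g_X:\ZZ/N\to\ZZ$ such that
$$g_X(i-1)+g_X(i)=1_X(i)\quad\text{for all }i.$$
It is given by $2g_X(i)=\sum_{r=1}^N(-1)^{r-1}1_X(i+r)$. Define a bijection $\theta:\ZZ\to\NN$ by $\theta(m)=2m-1$ for $m>0$ and $\theta(m)=-2m$ for $m\le0$. Set $h_X=\theta\circ g_X$.

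We have $m+m'\in\{0,1\}$ if and only if $\theta(m),\theta(m')$ differ by $1$ or are both $0$. Also, if $g$ is integer valued and $g(i-1)+g(i)=1_X(i)$ for all $i$, then $|X|=2\sum_ig(i)$ is even. Therefore

(a) {\it $X\mapsto h_X$ is a bijection from $V$ onto $\ch$.}

\subhead 1.4\endsubhead
Let $T$ be a nonempty finite set. To a function $f$ on $V_T$ we attach the polynomial
$$\hat f(s)=\sum_{X\in V_T}f(X)\prod_{j\in X}(\ii s_j).$$
Evaluation at $s\in\{\pm1\}^T$ makes $f\mapsto\hat f$ an isomorphism onto the functions on $\{\pm1\}^T$ which are invariant under $s\mapsto-s$. Set $\sg=\sum_{j\in T}s_j$. Let $\mu$ be a matching in $T$ and let $U$ be the set of unmatched points. Then
$$\hat\psi_\mu=\prod_{\{a,b\}\in\mu}(1-s_as_b).$$
At any $s\in\{\pm1\}^T$ where this is nonzero, we have $\sg=\sum_{j\in U}s_j$, hence $|\sg|\le|U|$.

The orthogonal of $E_\mu$ in $V_T$ is $E_\mu\oplus V_U$. The polynomial attached to its characteristic function is $\hat\psi_\mu$ times the even part of $\prod_{j\in U}(1+\ii s_j)$. Since $1+\ii s_j=\sqrt2e^{\pi\ii s_j/4}$ for $s_j=\pm1$, we obtain
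$$\hat\psi_{E_\mu^\perp}=2^{|U|/2}\cos(\pi\sg/4)\,\hat\psi_\mu\quad\text{on }\{\pm1\}^T.\tag a$$

\subhead 1.5\endsubhead
Take $T=\ZZ/N$. For $k\in[0,d]$ we show:

(a) {\it The $\psi_M$ with $|M|\ge k$ span the space of all $f\in[V]$ such that $\hat f(s)=0$ whenever $s\in\{\pm1\}^N$ and $|\sg|>N-2k$.}
\nl
They lie in this space by 1.4, and they are linearly independent. Their number is $\sum_{j=k}^d\binom Nj$ by 1.2(b). This is also the number of pairs $\pm s$ with $|\sg|\le N-2k$, and (a) follows.

For any subspace $E$ we have $\Phi(\psi_E)=2^{\dim E-d}\psi_{E^\perp}$. So by 1.4(a), $\Phi$ multiplies $\hat f$ by $\sqrt2\cos(\pi\sg/4)$, which equals $\delta(d-k)$ when $|\sg|=N-2k$. Together with (a), this recovers the triangularity and the signs of \cite{L20}. We shall argue in the same way in \S4.

\head 2. Proof of Theorem 0.2(a)\endhead
\subhead 2.1\endsubhead
Let $M$ be a diagram and let $X\in V$. A {\it labelling} for $(M,X)$ is a map $\la:M\to\NN$ such that

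(i) $\la(\al)\le\la(\beta)$ whenever $\beta\subset\al$;

(ii) $2\la(\al)\le h_X(i)-h_M(i)$ for every $\al\in M$ and every edge $i$ of $\al$.
\nl
Let $P(M,X)$ be the number of labellings; thus $P(\emptyset,X)=1$. Let $n(M,X)$ be the number of arcs of $M$ on whose first edge $h_X$ is odd. We set
$$\ep(M,X)=(-1)^{|X|/2+n(M,X)},\qquad r(M,X)=\ep(M,X)P(M,X).$$
We show:

(a) {\it Given (i), it is enough to impose (ii) when $\al$ is a leaf.}
\nl
Let $i$ be an edge of $\al$. Starting from $i$, move to a neighbouring edge on which $h_M$ is larger, for as long as this is possible. We stay inside $\al$ and we stop at a leaf $\beta$. At each move $h_M$ increases by $1$ and $h_X$ increases by at most $1$. Hence
$$2\la(\al)\le2\la(\beta)\le(h_X-h_M)(\beta)\le(h_X-h_M)(i).$$
This proves (a). Next we show:

(b) {\it For fixed $M$, the number $(-1)^{|X|/2}r(M,X)$ depends only on the values of $g_X$ on the leaves of $M$.}
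\nl
By (a) this holds for $P(M,X)$. Suppose that $P(M,X)\ne0$. By (ii), $h_X>0$ on the edges of any $\al\in M$, so the parity of $h_X$ alternates along $\al$. Its parity on the first edge of $\al$ is therefore determined by its parity on a leaf contained in $\al$. This proves (b).

\proclaim{Proposition 2.2} For any diagrams $M,M_1$, the sum $\sum_{X\in E_{M_1}}r(M,X)$ is $1$ if $M=M_1$ and is $0$ otherwise.
\endproclaim
We use induction on $|M_1|$, for all $N$ at once. If $M_1=\emptyset$, the only term is $X=\emptyset$. Then $h_X=0$, so there is no labelling unless $M=\emptyset$, and the result follows.

Now let $i$ be a leaf of $M_1$. Let $S'$ be the circle obtained by removing the points $i,i+1$. Its edges are obtained by deleting edge $i$ and merging edges $i-1,i+1$. Primes will refer to $S'$. If $i$ is a leaf of a diagram $M$, let $M'$ be the diagram on $S'$ given by the remaining arcs. The elements of $E_{M_1}$ are the sets $X'$ and $X'\cup e_i$ with $X'\in E_{M'_1}$. So it suffices to prove, for $X'\in V_{S'}$, that
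$$r(M,X')+r(M,X'\cup e_i)=\cases r'(M',X')&\text{if $i$ is a leaf of $M$,}\\0&\text{otherwise.}\endcases\tag a$$

Let $\ga$ be the value of $g'_{X'}$ on the merged edge and let $t=\theta(\ga)$. The functions $g_{X'}$ and $g_{X'\cup e_i}$ agree with $g'_{X'}$ away from edge $i$. On edge $i$ they take the values $-\ga$ and $1-\ga$ respectively. If $i$ is not a leaf of $M$, then (a) follows from 2.1(b), since the two values of $|X|/2$ differ by $1$.

Assume that $i$ is a leaf of $M$. Name the two sets $X^+,X^-$, where $X^+=X'$ if $t$ is odd and $X^+=X'\cup e_i$ if $t$ is even. Then
$$h_{X^+}(i)=t+1,\qquad h_{X^-}(i)=\max(t-1,0).$$
We have $|X^+|/2+h_{X^+}(i)\equiv|X'|/2\pmod2$, so $\ep(M,X^+)=\ep'(M',X')$. If $t>0$, then $\ep(M,X^-)=-\ep(M,X^+)$. If $t=0$, then $P(M,X^-)=0$. It therefore remains to prove that
$$P(M,X^+)-P(M,X^-)=P'(M',X').\tag b$$

Write $h_M(i)=u+1$ and $m=\lfloor(t-u)/2\rfloor$. In a labelling for $(M,X^+)$, the label of the leaf $i$ is at most $m$. The labellings for $(M,X^-)$ are exactly those in which it is at most $m-1$. (When $t=0$ there are none of either kind.) So the left side of (b) counts the labellings for $(M,X^+)$ in which the leaf $i$ has label $m$. Each of these restricts to a labelling for $(M',X')$, and is determined by that restriction.

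Conversely, let $\la'$ be a labelling for $(M',X')$. If $u=0$, then $m\ge0$ and no other arc contains the leaf $i$. If $u>0$, each of the $u$ arcs $\al$ strictly containing the leaf gives an arc of $M'$ through the merged edge, so $0\le\la'(\al)\le m$ by 2.1(ii). In both cases, giving the leaf the label $m$ extends $\la'$ to a labelling for $(M,X^+)$. This proves (b) and the proposition.

\subhead 2.3\endsubhead
By 1.2(a) and 1.3(a) the number of diagrams is $|V|$. So 2.2 shows that for any $f\in[V]$,
$$f=\sum_M\Big(\sum_{X\in V}r(M,X)f(X)\Big)\psi_M.$$
Taking $f=\Phi(\psi_E)=2^{\dim E-d}\psi_{E^\perp}$ gives the formula in 0.2(a). Taking $f=\psi_V$ gives
$$\psi_V=\sum_Ma(M)\psi_M,\qquad\text{where }a(M)=\sum_{X\in V}r(M,X).$$
We use the notation $a(M)$ on any circle with an odd number of points.

Let $U$ be the set of free points of $M$, with its cyclic order. The points between two consecutive elements of $U$ are matched among themselves by $M$. Hence $M_1\mapsto M_1-M$ identifies the diagrams containing $M$ with the diagrams on $U$; we denote the image of $M_1$ by $M_1/M$. Since $E_M^\perp=E_M\oplus V_U$, expanding $\psi_{V_U}$ in the diagrams on $U$ gives
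$$c_{M,M_1}=\cases2^{|M|-d}\,a(M_1/M)&\text{if }M\subset M_1,\\0&\text{otherwise.}\endcases\tag a$$
This completes the proof of 0.2(a). As $|U|=2(d-|M|)+1$, it also shows that every entry of the row $E=0$ for a given $d$ reappears as an entry for each larger $d$.

\subhead 2.4\endsubhead
The sum defining $a(M)$ can be reduced to one with a single index for each leaf. Define $b_n(p)$ by
$$(1+\ii z)^{\lceil n/2\rceil}(1+\ii z^{-1})^{\lfloor n/2\rfloor}=\sum_{p\in\ZZ}b_n(p)z^p.$$
Since $(1+\ii z)(1+\ii z^{-1})=\ii(z+z^{-1})$, each nonzero $b_n(p)$ is a binomial coefficient times a power of $\ii$.

Let $M\ne\emptyset$ have leaves $l_1<\dots<l_q$ in $[1,N]$. Set $l_{q+1}=l_1+N$ and $n_j=l_{j+1}-l_j$. For $\ga\in\ZZ^q$, let $\rho(M,\ga)$ be the common value of $(-1)^{|X|/2}r(M,X)$ on the $X$ with $g_X(l_j)=\ga_j$ for all $j$ (see 2.1(b)). If there is no such $X$, let it be $0$. With $\ga_{q+1}=\ga_1$, we show:
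$$a(M)=\sum_{\ga\in\ZZ^q}\rho(M,\ga)\prod_{j=1}^qb_{n_j}\big(\ga_j-(-1)^{n_j}\ga_{j+1}\big).\tag a$$
Solve $g(i)=1_X(i)-g(i-1)$ from each leaf to the next. We find that a subset $X\subset\ZZ/N$ is even and satisfies $g_X(l_j)=\ga_j$ for all $j$ if and only if
$$\sum_{r=1}^{n_j}(-1)^{r-1}1_X(l_j+r)=\ga_j-(-1)^{n_j}\ga_{j+1}\quad\text{for all }j.$$
These $q$ conditions concern disjoint blocks of points, which cover the circle. Hence the sum of $(-1)^{|X|/2}=\ii^{|X|}$ over such $X$ is the product in (a). This proves (a).

\head 3. Proof of Theorem 0.2(b)--(e)\endhead
\subhead 3.1\endsubhead
Let $L$ be the $\ZZ$-span of the functions $2^{-|M|}\psi_M$, where $M$ runs over the diagrams. We show:

(a) {\it For any matching $\mu$ in $\ZZ/N$ we have $2^{-|\mu|}\psi_\mu\in L$.}
\nl
Being integer valued, $\psi_\mu$ is an integer combination of the $\psi_M$. By 1.4 and 1.5(a), only diagrams with $|M|\ge|\mu|$ occur in it. This proves (a). Next we show:

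(b) $2^{-d}\psi_V\in L$.
\nl
We use the identity
$$\align(1+x)(1+y)(1+z)={}&(1+xy)(1+z)+(1+xz)(1-y)\\&+(1+yz)(1+x)-2(1-y).\endalign$$
Change the signs of the variables and use $1-uv=2-(1+uv)$. It follows that any product $(1\pm x)(1\pm y)(1\pm z)$ is an integer combination of terms $2(1\pm w)$ and $(1+uv)(1\pm w)$, where $u,v,w$ are $x,y,z$ in some order.

Put $x_j=\ii s_j$ and apply this $d$ times to $\prod_{j=1}^N(1+x_j)$, each time replacing three linear factors by one. We obtain an integer combination of terms
$$2^{d-|\mu|}(1\pm x_t)\prod_{\{a,b\}\in\mu}(1+x_ax_b),$$
where $\mu$ is a matching and $t$ is unmatched. Taking even parts, we see that $\psi_V$ is an integer combination of the $2^{d-|\mu|}\psi_\mu$. Now (b) follows from (a).

By (b) we have $a(M)\in2^{d-|M|}\ZZ$. Applying this to $M_1/M$ in 2.3(a) gives 0.2(b).

\subhead 3.2\endsubhead
We prove 0.2(c). By 1.4 and 2.3, there is an identity of polynomials
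$$\sum_Ma(M)\prod_{\{a,b\}\in M}(1-s_as_b)=\text{even part of }\prod_{j=1}^N(1+\ii s_j).$$
For $j\in[1,N]$ substitute $s_j=z$ if $j$ is odd and $s_j=z^{-1}$ if $j$ is even. This kills every diagram which has a leaf other than edge $N$. The remaining diagrams are $R_0,\dots,R_d$, where $R_k$ consists of $k$ nested arcs around edge $N$. We have $E_{R_k}=E^{(k)}$.

Set $Q=(1-z^2)(1-z^{-2})$. The product attached to $R_{2j}$ becomes $Q^j$, and the product attached to $R_{2j+1}$ becomes $Q^j(1-z^2)$. These are linearly independent, since they vanish to distinct orders at $z=1$.

The right side becomes the even part of $(\ii(z+z^{-1}))^d(1+\ii z)$. As $(\ii(z+z^{-1}))^2=Q-4$, this is
$$(Q-4)^m\ \text{ if }d=2m,\qquad(Q-4)^m\big((1-z^2)-2\big)\ \text{ if }d=2m+1.$$
Comparing coefficients, we get
$$\align&a(R_{2j})=\binom mj(-4)^{m-j},\quad a(R_{2j+1})=0\qquad\text{if }d=2m,\\
&a(R_{2j+1})=\binom mj(-4)^{m-j},\quad a(R_{2j})=-2a(R_{2j+1})\qquad\text{if }d=2m+1.\endalign$$
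Dividing by $2^d$ gives 0.2(c).

\subhead 3.3\endsubhead
We prove 0.2(d). Let $N=11$ and let $M$ consist of the arcs with ends $\{1,8\}$, $\{2,3\}$, $\{4,7\}$, $\{5,6\}$. Its leaves are the edges $2$ and $5$, where $h_M$ equals $2$ and $3$. By 2.4(a),
$$a(M)=\sum_{\ga_1,\ga_2}\rho(M,\ga)\,b_3(\ga_1+\ga_2)\,b_8(\ga_2-\ga_1),$$
where
$$\sum_pb_3(p)z^p=\ii(z+z^{-1})-1-z^2,\qquad\sum_pb_8(p)z^p=(z+z^{-1})^4.$$
In a nonzero term we must have $\ga_1+\ga_2\in\{0,2\}$, $|\ga_2-\ga_1|\le4$, $\theta(\ga_1)\ge2$ and $\theta(\ga_2)\ge3$. This leaves three terms:
$$\matrix(\ga_1,\ga_2)&(\theta(\ga_1),\theta(\ga_2))&\text{bounds on the leaf labels}&P\\
(2,-2)&(3,4)&(0,0)&1\\
(-2,2)&(4,3)&(1,0)&2\\
(-1,3)&(2,5)&(0,1)&3\endmatrix$$
In each of them $b_3b_8=-1$. The first edges of the arcs are $1,2,4,5$. The parity of $h_X$ alternates along the outer arc, so $h_X$ is odd on exactly two of these edges. Hence $\rho=P$, and $a(M)=-(1+2+3)=-6$.

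Thus $c_{\emptyset,M}=-6/32=-3/16$. By 2.3 this entry occurs for every $D\ge10$. For $D\le8$ the conjecture is verified in \cite{L24, 3.3, 3.4}. This proves 0.2(d).

\subhead 3.4\endsubhead
Let $d\ge1$ and let $M$ consist of the $d$ leaves $1,3,\dots,D-1$. We show:

(a) {\it $a(M)=\ii^{d-1}\tan^{(d)}(0)$.}
\nl
Here the labels of different leaves are independent. A leaf on which $g_X=\ga$ has $|\ga|$ possible labels, and $\theta(\ga)$ is odd exactly when $\ga>0$. So in 2.4(a) we may take $\rho(M,\ga)=\prod_j(-\ga_j)$.

We have $n_j=2$ for $j<d$ and $n_d=3$. Also $b_2(\pm1)=\ii$, and $b_2$ vanishes elsewhere. In a nonzero term the $\ga_j$ are therefore nonzero and consecutive ones differ by $1$, so they all have the same sign. Then $b_3(\ga_d+\ga_1)\ne0$ forces $\ga_1=\ga_d=1$, and $b_3(2)=-1$. Hence
$$a(M)=(-1)^{d+1}\ii^{d-1}\sum\ga_1\ga_2\cdots\ga_d,$$
where the sum is over the sequences of positive integers with steps $\pm1$ and $\ga_1=\ga_d=1$. The sum is empty if $d$ is even. It equals $\tan^{(d)}(0)$, as one sees by applying $(\tan^\ga)'=\ga\tan^{\ga-1}+\ga\tan^{\ga+1}$ repeatedly. This proves (a).

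\subhead 3.5\endsubhead
We prove 0.2(e). For $d$ odd, the partial fraction expansion of $\tan$ gives
$$\tan^{(d)}(0)=2\,d!\,(2/\pi)^{d+1}\sum_{k\ge0}(2k+1)^{-d-1}.$$
By 3.4(a) it follows that $C(d)\ge d!\,\pi^{-d-1}$ for $d$ odd. For $d$ even and positive, $C(d)\ge C(d-1)$ by 2.3(a).

On the other hand $h_X\le d$, so each label takes at most $d$ values and $P(M,X)\le d^d$. Since $|E^\perp|=2^{2d-\dim E}$, the formula in 0.2(a) gives $C(d)\le(2d)^d$. Stirling's formula completes the proof of Theorem 0.2.

\head 4. Even orthogonal groups\endhead
\subhead 4.1\endsubhead
In this section $d\ge1$ and $T=[1,2d]\subset\ZZ/N$. The form on $V_T$ has radical $\FF_2T$, and we set $\bar V=V_T/\FF_2T$. Let $\cb$ be the set of matchings $B$ in $T$ of one of the following two kinds.

(I) $B$ is a diagram on $\ZZ/N$ in which $N-1$ and $N$ are free.

(II) $B$ is obtained from a diagram $M$ on $\ZZ/N$, in which $N$ is a closer and $h_M(N)$ is odd, by removing the arc which ends at $N$.
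\nl
This is the set ${}'\Cal X^+_{N-2}$ of \cite{L23, 3.1}, described by means of the bijections \cite{L23, 1.5(c),(e)}. In particular the two kinds are disjoint, and $B$ determines $M$ in (II).

For $B\in\cb$ we have $|B|\le d-1$. So $T\notin E_B$, and the image $\bar E_B$ of $E_B$ in $\bar V$ has dimension $|B|$. Let $\tilde\psi_B$ be the characteristic function of $\bar E_B$. By \cite{L23, 3.10},

(a) {\it the $\tilde\psi_B$, $B\in\cb$, form a $\ZZ$-basis of the integer valued functions on $\bar V$.}

\subhead 4.2\endsubhead
We show:

(a) {\it For $j\in[0,d-1]$, the number of $B\in\cb$ with $|B|=j$ is $\binom{2d-1}j$.}
\nl
We encode diagrams by words $w_1\dots w_N$ in the letters $\pm1$, as in 1.2(b). We use the reflection principle in the following form. Among the words of length $n$ with $k\le n/2$ letters $+1$, exactly $\binom n{k-r}$ have a final segment of sum at least $r$; here $r\ge0$.

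Kind (I) means that $w_{N-1}=w_N=-1$ and $h_B(N-2)=0$. By 1.2(b), the last condition says that all final segments of $w_1\dots w_{N-2}$ have sum at most $0$. The number of such words with $j$ letters $+1$ is
$$\binom{2d-1}j-\binom{2d-1}{j-1}.$$

In kind (II), $M$ has $j+1$ arcs, $w_N=-1$, and $h_M(N-1)$ is even and at least $2$. By 1.2(b), $h_M(N-1)$ is the largest sum of a final segment of $w_1\dots w_{2d}$. The number of such words is
$$\binom{2d}{j-1}-\binom{2d}{j-2}+\binom{2d}{j-3}-\dots=\binom{2d-1}{j-1}.$$
Adding the two numbers gives (a).

\subhead 4.3\endsubhead
We prove Theorem 0.4. For a function $f$ on $\bar V$, let $\hat f$ be the function on $\{\pm1\}^T$ attached by 1.4 to the pullback of $f$ to $V_T$. The map $f\mapsto\hat f$ is injective.

Let $B\in\cb$ and let $U\subset T$ be the set of unmatched points, so that $|U|=2(d-|B|)$. The inverse image of $\bar E_B$ in $V_T$ is $E_B\oplus\FF_2U$. Where $\hat\psi_B\ne0$ we have $\prod_{j\in U}(\ii s_j)=\ii^\sg$. Hence for $f=\tilde\psi_B$,
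$$\hat f=(1+\ii^\sg)\,\hat\psi_B.\tag a$$
Since $\sg$ is even, this vanishes unless $\sg\equiv0\pmod4$. It also vanishes unless $|\sg|\le|U|$. So it is supported on the set
$$\Omega_\ell=\{s\in\{\pm1\}^T;\ \sg\equiv0\ (\text{mod }4),\ |\sg|\le4\ell\}$$
with $\ell=\ell(B)$.

The pullback of $\bar\Phi(\tilde\psi_B)$ is $2^{|B|-d+1}\psi_{E_B^\perp}$. By 1.4(a), the function attached to it is $2\cos(\pi\sg/4)\hat\psi_B$. Compare this with (a) and use 4.1(a). We find that

(b) {\it for every function $f$ on $\bar V$, $\hat f$ is supported on $\sg\equiv0\pmod4$, and applying $\bar\Phi$ to $f$ multiplies $\hat f$ there by $(-1)^{\sg/4}$.}

By 4.2(a), the number of $B\in\cb$ with $\ell(B)=\ell$ is
$$\align&\binom{2d-1}{d-1}=\frac12\binom{2d}d\qquad\text{if }\ell=0,\\
&\binom{2d-1}{d-2\ell}+\binom{2d-1}{d-2\ell-1}=\binom{2d}{d-2\ell}\qquad\text{if }\ell>0.\endalign$$
In both cases this is the number of pairs $\pm s$ with $|\sg|=4\ell$. Let $W_\ell$ be the span of the $\tilde\psi_B$ with $\ell(B)\le\ell$, and let $W_{-1}=0$. Comparing dimensions, we see that $W_\ell$ is the space of all $f$ such that $\hat f$ is supported on $\Omega_\ell$. By (b), $\bar\Phi-(-1)^\ell$ maps $W_\ell$ into $W_{\ell-1}$. This proves Theorem 0.4.

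\head 5. Other finite fields\endhead
\subhead 5.1\endsubhead
In this section $V$ is a nondegenerate symplectic space of dimension $2d\ge2$ over $\FF_q$, and $\chi$ is a nontrivial additive character of $\FF_q$. We set
$$\Phi(f)(x)=q^{-d}\sum_{y\in V}\chi((x,y))f(y).$$
Lusztig asks in \cite{L24, 3.7} for an extension of the new basis to $q>2$ in which $\Phi$ is still triangular. The next result shows that for odd $q$ such a basis cannot consist of characteristic functions. It leaves open the problem of finding a natural basis of complex valued functions.

\proclaim{Proposition 5.2} The space $[V]$ has a basis of real valued functions in which $\Phi$ is triangular if and only if $q$ is even.
\endproclaim
Assume that such a basis is given. Since $\Phi^2=1$, the diagonal entries of $\Phi$ are $\pm1$. Let $\Phi^c$ be the transform defined by the conjugate character $\bar\chi$. The basis being real, the matrix of $\Phi^c$ is the complex conjugate of the matrix of $\Phi$. So it is triangular with the same diagonal, and $J=\Phi^c\Phi$ is unipotent. But $(Jf)(x)=f(-x)$, so $J^2=1$. Hence $J=1$, and $q$ is even.

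Conversely, if $q$ is even, then $\chi((x,y))=(-1)^{(x,y)'}$ for a nondegenerate symplectic form $(,)'$ on $V$ regarded as an $\FF_2$-space. The basis of \cite{L20} for this form has the required property.

\widestnumber\key{L23a}
\Refs
\ref\key{BS}\by J. Brundan and C. Stroppel\paper Highest weight categories arising from Khovanov's diagram algebra II: Koszulity\jour Transform. Groups\vol15\yr2010\pages1--45\endref
\ref\key{LS}\by A. Lascoux and M.-P. Sch\"utzenberger\paper Polyn\^omes de Kazhdan et Lusztig pour les grassmanniennes\jour Ast\'erisque\vol87--88\yr1981\pages249--266\endref
\ref\key{L19}\by G. Lusztig\paper The Grothendieck group of unipotent representations: a new basis\jour Represent. Theory\vol24\yr2020\finalinfo arXiv:1907.01401\endref
\ref\key{L20}\by G. Lusztig\paper Fourier transform as a triangular matrix\jour Represent. Theory\vol24\yr2020\pages470--482\finalinfo arXiv:2001.11414\endref
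\ref\key{L23}\by G. Lusztig\paper On bases of certain Grothendieck groups, II\jour arXiv:2307.01950\endref
\ref\key{L23a}\by G. Lusztig\paper Families of isotropic subspaces in a symplectic $\ZZ/2$-vector space\jour arXiv:2307.09453\endref
\ref\key{L24}\by G. Lusztig\paper A monotonicity property for the new basis of $\bold C[(\ZZ/2)^D]$\jour arXiv:2407.20953\endref
\ref\key{SZ}\by K. Shigechi and P. Zinn-Justin\paper Path representation of maximal parabolic Kazhdan--Lusztig polynomials\jour arXiv:1001.1080\endref
\endRefs
\enddocument
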